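# Testing the significance of a high-dimensional regression after forward selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overall $F$-test of a regression is not valid when the predictors have been chosen by forward selection. The null distribution of the statistic has been tabulated by simulation since the 1970s, and the available limit theorems require the selected model to be much smaller than the sample. We find this distribution, for independent normal predictors, when the sample size $n$, the number of candidates $p$ and the number of steps $k$ grow proportionally. The logarithm of Wilks' statistic $\Lambda_k=1-R_k^2$ is asymptotically normal at the rate $\sqrt n$, jointly along the selection path. Its centering comes from a one-dimensional free boundary problem and its variance from a linear Volterra equation. This gives a corrected likelihood ratio test with exact asymptotic size, whereas the size of the classical test tends to one. The result also covers stepwise discriminant analysis with two groups.

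## 1. Introduction

When many explanatory variables are available, it is common to select some of them by a stepwise search and then to ask whether the resulting fit is better than chance. More precisely, let $\mathbf y\in\mathbb R^n$ be a response and $\mathbf x_1,\dots,\mathbf x_p\in\mathbb R^n$ candidate predictors. For $S\subset\{1,\dots,p\}$, let $P_S$ be the orthogonal projection onto the span of $(\mathbf x_j)_{j\in S}$. Wilks' likelihood ratio statistic for the significance of the model $S$ is
$$\Lambda(S)=\frac{|\mathbf y-P_S\mathbf y|^2}{|\mathbf y|^2}=1-R^2(S).$$
*Forward selection* starts from $S_0=\emptyset$ and obtains $S_{k+1}$ by adding to $S_k$ the index that makes $\Lambda$ smallest. We write $\Lambda_k=\Lambda(S_k)$ and consider the null model
$$H_0:\quad \mathbf y,\mathbf x_1,\dots,\mathbf x_p\ \text{are independent},\qquad \mathbf x_j\sim\mathcal N(0,s_j^2I_n),\qquad \mathbf y\ne0\ \text{a.s.}\tag{1.1}$$
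The law of $\mathbf y$ and the scales $s_j>0$ are arbitrary. Including an intercept only replaces $n$ by $n-1$.

For a set $S$ of size $k$ fixed in advance, $\Lambda(S)$ has the $\mathrm{Beta}(\frac{n-k}2,\frac k2)$ law, which yields the usual $F$-test. Finding the law of $\Lambda_k$ is a long-standing problem; see Pope and Webster (1972) and Miller (2002). Monte Carlo tables for independent predictors were given by Wilkinson and Dallal (1981) and McIntyre et al. (1983). Rencher and Pun (1980) studied the inflation of $R^2$ numerically, and Rencher and Larson (1980) did the same for Wilks' statistic in stepwise discriminant analysis.

The theoretical results concern other procedures or other regimes. Freedman (1983) treated a single round of screening with $p$ proportional to $n$. Fan, Shao and Zhou (2018) obtained the null law of the best subset fit for subsets far smaller than $n$. Tibshirani et al. (2016) constructed exact tests conditionally on the selection event, and Su (2018) located the first spurious variable on the path. None of these gives the law of $\Lambda_k$ after a number of steps comparable to $n$.

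In this paper we assume that
$$\gamma_n=p/n\to\gamma\in(0,\infty),\qquad k/n\to a\in(0,\gamma\wedge1),\tag{1.2}$$
and prove that
$$\sqrt n\,\{-\log\Lambda_k-m(k/n,p/n)\}\Rightarrow\mathcal N(0,\upsilon(a,\gamma))$$
for functions $m$ and $\upsilon>0$ defined below. The delicate point is that $m$ must be correct up to $o(n^{-1/2})$. Each step moves all the partial $t$-statistics by an amount of order $n^{-1/2}$, and the next variable is chosen as their maximum. One might therefore expect a discretization bias as large as the fluctuations. The theorem shows that there is none.

We represent the $t$-statistics as Brownian particles, the farthest of which is removed at each step. A Brownian description of greedy regression was used by Fletcher and Rangan (2012) for orthogonal matching pursuit. Deterministic limits of particle systems with removal were studied by Atar (2020) and Berestycki et al. (2022). The link between barrier problems and optimal stopping or obstacle problems is taken from Ekström and Janson (2016) and Berestycki, Brunet and Penington (2019). Here the removal rate is not prescribed, but is fixed by an exact identity for second moments. We show that the finite system solves the resulting equation up to $o(n^{-1/2})$, and then differentiate that equation.

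In §2 we describe the limit and state a functional CLT. The corrected test is derived in §3 and applied to the two-sample problem in §4. The technical proofs are collected in §5.

## 2. A CLT for the selection path

Put $T_k=1/\Lambda_k$, and let $\kappa_n$ be the piecewise linear function with $\kappa_n(T_k)=k/n$. Thus $n\kappa_n(t)$ is essentially the number of steps needed to divide the residual sum of squares by $t$.

Let $Z$ denote a standard normal variable. For $s,x\ge0$ put
$$\varphi_s(r,x)=P(|r+\sqrt s\,Z|\le x),\qquad \varphi_s'=\partial_r\varphi_s,\qquad \Psi(t,x)=1-\varphi_t(0,x).$$
Under $P_x$, let $X$ be a Brownian motion started at $x\ge0$ and absorbed at $0$. For functions $\kappa(t)$ and $h(t,x)$, $t\ge1$, define
$$\mathcal V[\kappa,h](t,x)=\sup_\tau E_x\big[\kappa(t-\tau)-h(t-\tau,X_\tau);\ \tau<\infty\big],$$
$$\mathcal E[\kappa,h](t)=\int_0^\infty2x\,\{\kappa(t)-\mathcal V[\kappa,h](t,x)\}\,dx .$$
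The supremum is over stopping times with values in $[0,t-1]\cup\{\infty\}$.

**Theorem 2.1.** *For each $\gamma>0$ there is a unique continuous nondecreasing function $\kappa=\kappa_\gamma:[1,t^*)\to[0,\gamma\wedge1)$, with $t^*\le\infty$, $\kappa(1)=0$ and $\kappa(t^*-)=\gamma\wedge1$, such that*
$$\mathcal E[\kappa,\gamma\Psi](t)=t-1 .\tag{2.1}$$
*Put $Q=\mathcal V[\kappa,\gamma\Psi]$ and $F=\gamma(1-\Psi)-Q$. Then $F(t,\cdot)$ is the distribution function of a measure $\mu_t$ of mass $\gamma-\kappa(t)$. For $t>1$ its support has a finite right end point $b(t)>0$, and $b(1+)=\infty$. The functions $\kappa$ and $b$ are jointly continuous in $(\gamma,t)$, and*
$$\partial_tF=\tfrac12\partial_x^2F\quad(0<x<b(t)),\qquad b(t)^2\kappa'(t)=1-\kappa(t).\tag{2.2}$$

The measure $\mu_t$ describes the rescaled absolute $t$-statistics of the unselected variables, and $b(t)$ is the level at which variables enter.

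We now define the fluctuations. For $0<s<1$, let $\mu_s$ be $\gamma$ times the law of $\sqrt s|Z|$. Let $Y(t,x)$ be the centered Gaussian field with covariance
$$E\,Y(t,x)Y(t',x')=\int_0^{t\wedge t'}\!\!\int\varphi'_{t-s}(r,x)\,\varphi'_{t'-s}(r,x')\,\mu_s(dr)\,ds.\tag{2.3}$$
Under $P_x$, let $\tau=\tau_{t,x}=\inf\{\rho\in[0,t-1):X_\rho\ge b(t-\rho)\}$, with $\inf\emptyset=\infty$. Define
$$\mathcal Kf(t)=\frac1{b(t)^2}\int_0^{b(t)}2x\,E_x[f(t-\tau);\tau<\infty]\,dx,$$
$$\mathcal RY(t)=\int_0^\infty2x\,E_x[Y(t-\tau,X_\tau);\tau<\infty]\,dx,$$
both being $0$ at $t=1$. The Volterra equation $b^2(\Gamma-\mathcal K\Gamma)=\mathcal RY$ is solved by
$$\Gamma=\sum_{i\ge0}\mathcal K^i(b^{-2}\mathcal RY).\tag{2.4}$$
These operators are positive, so $\Gamma(t)=\int Y\,d\lambda_t$ for a deterministic positive measure $\lambda_t(du,dx)$. Hence
$$\operatorname{Var}\Gamma(t)=\int_0^t\!\!\int\Big(\int_{u>s}\varphi'_{u-s}(r,x)\,\lambda_t(du,dx)\Big)^2\mu_s(dr)\,ds.\tag{2.5}$$

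**Theorem 2.2.** *Assume (1.1) and $\gamma_n\to\gamma\in(0,\infty)$, and let $1<\bar t<t^*$. The series (2.4) defines a continuous centered Gaussian process, with $\operatorname{Var}\Gamma(t)>0$ for $t>1$, and*
$$\sqrt n\,(\kappa_n-\kappa_{\gamma_n})\Rightarrow\Gamma\quad\text{in }C[1,\bar t\,].$$

## 3. Testing the overall significance after forward selection

### 3.1. A corrected LR test

By (2.2), $\kappa_\gamma$ has an inverse $t_\gamma$. Writing $t=t_\gamma(a)$, define
$$m(a,\gamma)=\log t,\qquad \upsilon(a,\gamma)=\frac{b(t)^4}{(1-a)^2t^2}\operatorname{Var}\Gamma(t).\tag{3.1}$$

**Theorem 3.1.** *Assume (1.1) and $\gamma_n\to\gamma\in(0,\infty)$. Let $0<a_0<a_1<\gamma\wedge1$. As processes indexed by $a\in[a_0,a_1]$, in the uniform topology,*
$$\sqrt n\,\{-\log\Lambda_{\lfloor na\rfloor}-m(a,\gamma_n)\}\Rightarrow-\frac{b(t)^2}{(1-a)\,t}\,\Gamma(t)\Big|_{t=t_\gamma(a)} .\tag{3.2}$$
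*The function $\upsilon$ is positive and continuous, and under (1.2)*
$$U_n=\frac{\sqrt n\,\{-\log\Lambda_k-m(k/n,p/n)\}}{\upsilon(k/n,p/n)^{1/2}}\Rightarrow\mathcal N(0,1).$$

*Proof.* Let $k=\lfloor na\rfloor$. By Theorem 2.2, $T_k\to t_\gamma(a)$ in probability, uniformly in $a$. Since $\kappa_n(T_k)=k/n$,
$$\sqrt n\,\{\kappa_{\gamma_n}(T_k)-\kappa_{\gamma_n}(t_{\gamma_n}(a))\}=-\sqrt n\,(\kappa_n-\kappa_{\gamma_n})(T_k)+O(n^{-1/2}).$$
The derivative $\kappa'=(1-\kappa)/b^2$ is positive and jointly continuous in $(\gamma,t)$. The mean value theorem, applied to $\kappa_{\gamma_n}$ and then to the logarithm, gives (3.2).

In particular, the numerator of $U_n$ converges to $\mathcal N(0,\upsilon(a,\gamma))$ along every sequence satisfying (1.2). Now let $(a_i,\gamma_i)\to(a,\gamma)$. Choose $n_i\to\infty$ so that, for $n=n_i$, $p=\lfloor\gamma_in\rfloor$ and $k=\lfloor a_in\rfloor$, the law of the numerator is within Lévy distance $1/i$ of $\mathcal N(0,\upsilon(a_i,\gamma_i))$. This diagonal sequence also satisfies (1.2), so $\upsilon(a_i,\gamma_i)\to\upsilon(a,\gamma)$. The last assertion follows. ∎

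The corrected test rejects $H_0$ when $U_n$ exceeds the normal quantile $z_{1-\alpha}$. Its size tends to $\alpha$, including when $p>n$.

### 3.2. Failure of the classical test

**Proposition 3.1.** *We have $m(a,\gamma)>-\log(1-a)$. Under (1.1) and (1.2), the usual $F$-test of the selected model, at any fixed level, rejects with probability tending to one.*

*Proof.* For $u\le t$ we have $\kappa(u)-\gamma\Psi\le\kappa(t)(1-\Psi)$, and $1-\Psi(t-\rho,X_\rho)$ is a nonnegative martingale. Hence $Q(t,x)\le\kappa(t)(1-\Psi(t,x))$. For $t>1$ the inequality is strict when $x\ge b(t)$, since there $Q=\kappa-\gamma\Psi$. By (2.1),
$$t-1>\kappa(t)\int_0^\infty2x\,\Psi(t,x)\,dx=t\,\kappa(t).$$
That is, $t_\gamma(a)>1/(1-a)$. The classical critical value for $-\log\Lambda_k$ tends to $-\log(1-a)$, while the statistic tends to $m(a,\gamma)$. ∎

These results are asymptotic and concern one response and independent predictors. We do not treat correlated predictors or the power of the test.

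## 4. A two-sample significance test with selected variables

Consider independent samples from $\mathcal N_p(\boldsymbol\mu^{(1)},\Sigma)$ and $\mathcal N_p(\boldsymbol\mu^{(2)},\Sigma)$, of total size $N$, with $\Sigma$ diagonal and positive definite. Let $\mathbf E$ and $\mathbf H$ be the within-group and between-group matrices of sums of squares and products. Forward stepwise discriminant analysis adds, at each step, the variable minimizing $|\mathbf E_S|/|\mathbf E_S+\mathbf H_S|$. Let $\Lambda_k^*$ be the value after $k$ steps.

**Proposition 4.1.** *Put $n=N-1$ and assume (1.2). If $\boldsymbol\mu^{(1)}=\boldsymbol\mu^{(2)}$, then Theorem 3.1 holds for $\Lambda_k^*$, whatever the two positive sample sizes.*

*Proof.* Let $\mathbf D$ be the centered data matrix and $\mathbf y$ the centered group indicator, scaled to unit length. Then $\mathbf E+\mathbf H=\mathbf D'\mathbf D$ and $\mathbf H=\mathbf D'\mathbf y\mathbf y'\mathbf D$. Therefore
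$$|\mathbf E_S|/|\mathbf E_S+\mathbf H_S|=1-\mathbf y'P_S\mathbf y=\Lambda(S),$$
with the columns of $\mathbf D$ as predictors. These vectors satisfy (1.1) in the $n$-dimensional space orthogonal to the constants. ∎

Hotelling's statistic for the selected variables is $(N-2)(1/\Lambda_k^*-1)$, so its null law follows as well.

## 5. Proofs

Fix $\bar a\in(0,\gamma\wedge1)$ and put $\bar k=\lfloor\bar an\rfloor$. Constants $c,C>0$ depend only on $\bar a$, on $\gamma$ (locally uniformly), and on the order of the moment considered.

An event holds *with overwhelming probability* (w.o.p.) if its probability is $1-O(n^{-D})$ for every $D$. We write $U\prec u_n$ if, for every $\eta>0$, $|U|\le n^\eta u_n$ w.o.p., uniformly in the indices involved.

Let $\mathbb B$ be the space of continuous $h(t,x)$, with $t$ in a given compact interval and $x\ge0$, such that $(1+x)^{10}h\to0$ uniformly as $x\to\infty$. Its norm is $\|h\|_*=\sup(1+x)^{10}|h|$. The plain supremum norm is $\|\cdot\|$. Gaussian tail bounds give, on bounded time intervals,
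$$E_x\sup_\rho|h(t-\rho,X_\rho)|\le C\|h\|_*(1+x)^{-10}.\tag{5.1}$$
So if $\kappa\ge0$ is nondecreasing, then $|\kappa(t)-\mathcal V[\kappa,h](t,x)|$ obeys the same bound. For one direction take $\tau=0$, and for the other use $\kappa(t-\tau)\le\kappa(t)$.

### 5.1. A Brownian representation

We may assume that $|\mathbf y|=1$ and $s_j=1$. Put $d_k=n-k-1$. For $j\notin S_k$, regress $\mathbf x_j$ on $\mathbf y$ and the selected columns. Let $W_j$ be the coefficient of $\mathbf y$ and $\mathbf g_j$ the residual, and put $V_j(k)=\sqrt{d_k}\,W_j/|\mathbf g_j|$.

The residual of $\mathbf y$ on the selected columns has squared length $1/T_k$. Adding $j$ therefore changes $T_k$ into $T_k+W_j^2/|\mathbf g_j|^2$. So the next index $j_k$ attains $M_k=\max_{j\notin S_k}|V_j(k)|$, and
$$T_0=1,\qquad \Delta_k:=T_{k+1}-T_k=M_k^2/d_k.\tag{5.2}$$
Let $\xi_j$ be the cosine between $\mathbf g_j$ and $-\operatorname{sign}(W_{j_k})\mathbf g_{j_k}$. After the step, $W_j$ becomes $W_j+\sqrt{\Delta_k}\,|\mathbf g_j|\xi_j$, and $|\mathbf g_j|$ becomes $|\mathbf g_j|(1-\xi_j^2)^{1/2}$.

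Condition on $\mathbf y$, the selected columns, the norms of all columns, and their projections on the span of $\mathbf y$ and the selected columns. Then the directions of the $\mathbf g_j$ are independent and uniform in the orthogonal complement, which has dimension $d_k$. This follows by induction. Indeed, $j_k$ is determined by the conditioning, and a uniform direction splits into one coordinate and an independent uniform direction in one dimension less.

Thus the $\xi_j$ are independent copies of $\zeta/(\zeta^2+\chi^2)^{1/2}$, where $\zeta\sim\mathcal N(0,1)$ and $\chi^2\sim\chi^2_{d_k-1}$ are independent.

We can consequently realize the process with independent standard Brownian motions $B_1,\dots,B_p$ and independent chi variables. Take $V_j(0)=B_j(1)\sqrt{d_0}/\chi_j$ with $\chi_j^2\sim\chi^2_{d_0}$, and
$$V_j(k+1)=V_j(k)\Big\{\Big(1-\frac1{d_k}\Big)\Big(1+\frac{\zeta_{jk}^2}{\chi_{jk}^2}\Big)\Big\}^{1/2}+\frac{\sqrt{d_k-1}}{\chi_{jk}}\sqrt{\Delta_k}\,\zeta_{jk},\tag{5.3}$$
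where $\sqrt{\Delta_k}\,\zeta_{jk}=B_j(T_{k+1})-B_j(T_k)$. We continue (5.3) for selected indices too, which has no effect on the algorithm.

Put $\sigma_{j_k}=T_k$ for $k\le\bar k$, and $\sigma_j=\infty$ for the other indices. These are stopping times for the Brownian filtration $(\mathcal G_t)$ enlarged by all the chi variables. Let $\mathcal F_k$ be generated by the Brownian paths up to $T_k$ and the chi variables used to define the $V_j(i)$, $i\le k$. Note that $T_{k+1}$ is $\mathcal F_k$-measurable.

Define $e_{jk}$ by $V_j(k+1)=V_j(k)+\sqrt{\Delta_k}\,\zeta_{jk}+e_{jk}$. Suppose $|V_j(k)|\le\log n$ and $M_k\le\log n$. Then, given $\mathcal F_k$, every $L^m$ norm of $e_{jk}$ is $\prec n^{-1}$. Expanding the square root and using $E\chi_{jk}^{-2}=1/(d_k-3)$, we obtain
$$E(e_{jk}\mid\mathcal F_k,\zeta_{jk})=V_j(k)\Big\{\frac{\zeta_{jk}^2-1}{2d_k}+O\Big(\frac{1+\zeta_{jk}^4}{n^2}\Big)\Big\}+\theta_k\sqrt{\Delta_k}\,\zeta_{jk},\tag{5.4}$$
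with a deterministic $\theta_k=O(1/n)$.

**Lemma 5.1.** *There is a constant $t_+$ such that, w.o.p., for all $j\le p$ and $k\le k'\le\bar k$,*
$$T_k\le t_+,\qquad M_k\ge c,\qquad |V_j(k)|\le\log n,\qquad T_{k'}-T_k\le C\sqrt{(k'-k)/n}.$$
*Moreover, $V_j(k)-B_j(T_k)\prec n^{-1/2}$.*

*Proof.* For a fixed $S$ of size $\bar k$, the Beta law gives $P(\Lambda(S)\le\lambda)\le C^n\lambda^{(n-\bar k)/2}$. A union bound over at most $2^p$ sets gives the first claim.

Stop at the first index at which one of the first three bounds fails. Before it, (5.4) gives $E(e_{jk}\mid\mathcal F_k)\prec n^{-2}$. Burkholder's inequality then shows that $V_j(k)-B_j(T_k)\prec n^{-1/2}$, up to and including that index.

W.o.p., all $|B_j|$ are below $\frac12\log n$ on $[0,t_++1]$. Also, if $c$ is small, then at every time in $[1,t_++1]$ fewer than $p-\bar k$ of them lie below $2c$. This follows from binomial bounds on a fine grid and the Brownian modulus of continuity. Hence the second and third bounds do not fail.

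Finally, $\sum_{k\le\bar k}M_k^4\le C\sum_j(1+\sup_{s\le t_+}B_j(s)^4)\le Cn$ w.o.p. The fourth bound follows from (5.2) and the Cauchy–Schwarz inequality. ∎

In particular, $\Delta_k\ge c/n$ and $\Delta_k\prec1/n$. The discrete martingales below are stopped when the bounds on $T_k$, $M_k$, $V_j(k)$ or $V_j(k)-B_j(T_k)$ first fail. This changes nothing w.o.p.

### 5.2. The approximate equation

Put $\varepsilon=n^{-1/3}$ and define
$$Y_n(t,x)=\frac1{\sqrt n}\sum_{j}\big\{\varphi_{t+\varepsilon^2-t\wedge\sigma_j}(B_j(t\wedge\sigma_j),x)-\varphi_{t+\varepsilon^2}(0,x)\big\},$$
$$h_n=\gamma_n\Psi-n^{-1/2}Y_n .$$
By Itô's formula, the $j$-th summand equals $\int_0^{t\wedge\sigma_j}\varphi'_{t+\varepsilon^2-s}(B_j(s),x)\,dB_j(s)$.

**Lemma 5.2.** *On $1\le t\le t_+$, the sequence $Y_n$ is tight in $\mathbb B$, and all moments of $\|Y_n\|_*$ are bounded.*

*Proof.* Let $z=(t,x)$ and $z'=(t',x')$, with $|z-z'|\le1$. Put $D=\varphi_{\varepsilon^2}(B_1(t),x)-\varphi_{\varepsilon^2}(B_1(t'),x')$.

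Stopping at the $\sigma_j$ only decreases the quadratic variation. Apply the Burkholder–Davis–Gundy inequalities in both directions, and then Rosenthal's inequality to the unstopped i.i.d. sum. This gives
$$E|Y_n(z)-Y_n(z')|^m\le C\{(ED^2)^{m/2}+n^{1-m/2}E|D|^m\}.$$
By Jensen's inequality, $ED^2$ is at most the probability that exactly one of the events $|B_1(t)+\varepsilon Z|\le x$ and $|B_1(t')+\varepsilon Z|\le x'$ occurs. Hence $ED^2\le C|z-z'|^{1/4}e^{-cx^2}$.

Also $E|D|^m\le C\varepsilon^{-m}|z-z'|^{m/2}$. Since $|D|\le1$, we have $E|D|^m\le(E|D|^m)^{1/2}(ED^2)^{1/2}$. For $m\ge3$ we obtain
$$E|Y_n(z)-Y_n(z')|^m\le C|z-z'|^{m/8}e^{-cx^2}.$$
In the same way, $E|Y_n(z)|^m\le Ce^{-cx^2}$. Take $m>16$, apply Kolmogorov's criterion on each strip $l\le x\le l+1$, and sum over $l$. ∎

For $T_k\le t<T_{k+1}$, $k\le\bar k$, define
$$F_n(t,x)=\frac1n\sum_{j:\,\sigma_j>t}\varphi_{t+\varepsilon^2-T_k}(V_j(k),x),\qquad Q_n(t,x)=\frac1n\sum_{i\le k}\varphi_{t+\varepsilon^2-T_i}(M_i,x),$$
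$$\kappa_n^\circ(t)=\frac{k+1}n,\qquad h_n^\circ=\gamma_n-F_n-Q_n.$$
The functions $F_n$ and $Q_n$ are smoothed distribution functions of the remaining and the removed particles. In the rest of this subsection, $t\in[1,T_{\bar k}]$.

**Lemma 5.3.** $\|h_n^\circ-h_n\|_*\prec n^{-2/3}$.

*Proof.* Fix $(t,x)$ and put $f_k=\varphi_{t+\varepsilon^2-T_k}(\cdot,x)$. Up to an error $O(n\varepsilon^2)$, the quantity $n(h_n-h_n^\circ)$ is
$$\sum_j\big\{f_{k_j}(V_j(k_j))-\varphi_{t+\varepsilon^2-t\wedge\sigma_j}(B_j(t\wedge\sigma_j),x)\big\},\tag{5.5}$$
where $k_j$ is the last index with $T_{k_j}\le t\wedge\sigma_j$. We decompose this sum along the steps.

The initial terms $f_0(V_j(0))-f_0(B_j(1))$ are i.i.d., with $L^m$ norms $\prec\varepsilon^{-1}n^{-1/2}$. Their mean is $O(1/n)$, since Student's law with $d_0$ degrees of freedom is within $O(1/n)$ of the normal law in total variation. So their sum is $\prec\varepsilon^{-1}$.

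Next consider a step with $T_{k+1}\le t$ and an index with $\sigma_j>T_k$. Put $s_k=t+\varepsilon^2-T_{k+1}$ and $f=f_{k+1}$, so that $\|f^{(i)}\|\le Cs_k^{-i/2}$. Abbreviate $V=V_j(k)$, $B=B_j(T_k)$ and $\beta=\sqrt{\Delta_k}\,\zeta_{jk}$. Since $f_k(r)=E(f(r+\beta)\mid\mathcal F_k)$, the increment of the $j$-th term is the sum of
$$f(V+\beta+e_{jk})-f(V+\beta)$$
and the conditionally centered version of $f(V+\beta)-f(B+\beta)$.

Both have conditional $L^m$ norms $\prec n^{-1}s_k^{-1}$. For the conditional mean of the first, use Taylor's formula, (5.4), and the Gaussian identities
$$E[f'(V+\beta)(\zeta_{jk}^2-1)]=\Delta_kEf'''(V+\beta),\qquad E[f'(V+\beta)\beta]=\Delta_kEf''(V+\beta).$$
They show that this mean is $\prec n^{-2}s_k^{-3/2}$.

Since $\Delta_k\ge c/n$, we have $\sum_ks_k^{-3/2}\le Cn/\varepsilon$ and $\sum_ks_k^{-2}\le Cn/\varepsilon^2$. The increments are conditionally independent over $j$. Thus the total drift is $\prec\varepsilon^{-1}$, and so is the martingale part by Burkholder's inequality.

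The last, incomplete Brownian step consists of conditionally independent centered terms with norms $\prec\varepsilon^{-1}n^{-1/2}$. It also contributes $\prec\varepsilon^{-1}$. Hence (5.5) is $\prec n^{1/3}$.

Between consecutive $T_k$, all these functions are Lipschitz with constants polynomial in $n$. A union bound over a grid makes the estimate uniform for $x\le n^\eta$. For $x>n^\eta$, both $h_n$ and $h_n^\circ$ have negligible Gaussian tails, because all particles lie in $[-\log n,\log n]$. As $\eta$ is arbitrary, the lemma follows. ∎

The next lemma is the reason why the discreteness of the algorithm causes no bias.

**Lemma 5.4.** *Let $\ell=2\varepsilon\log n$. Uniformly in $k\le\bar k$,*
$$\#\{j\notin S_k:|V_j(k)|\ge M_k-\ell\}\prec n^{1/3}.$$

*Proof.* Put $\theta=\ell^2\log^4n$. For deterministic $t\in[1,t_+]$ and $z\in[c/2,2\log n]$, let $N$ and $N'$ count the indices with $\sigma_j>t-\theta$ for which $|B_j(t)|$ lies in $[z-2\ell,z+\ell]$ and in $[z+\ell,z+4\ell]$, respectively. Given $\mathcal G_{t-\theta}$, both are sums of independent indicators.

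Within distance $\sqrt\theta\log n$ of its center, a Gaussian density of variance $\theta$ changes by a factor at most $2$ under a shift by $3\ell$. Its mass beyond that distance is negligible. Hence
$$E(N\mid\mathcal G_{t-\theta})\le2E(N'\mid\mathcal G_{t-\theta})+1.$$
Chernoff's bounds give $N\le8N'+C\log^2n$ w.o.p., simultaneously on a grid of mesh $n^{-2}$.

Take the grid point nearest to $(T_k,M_k)$. By Lemma 5.1, $|V_j(k)-B_j(t)|=o(\ell)$ for all $j$. So every index in the statement is counted by $N$. Every index counted by $N'$ has $|V_j(k)|>M_k$, and was therefore removed during $(t-\theta,T_k)$. There are at most $Cn\theta\prec n^{1/3}$ such indices. ∎

We shall use the following identity. Let $\nu$ be a finite measure on $[1,t_+]\times(0,\infty)$, and put $Q^\nu(t,x)=\int_{u\le t}\varphi_{t-u}(r,x)\,\nu(du,dr)$. As a function of $x$, $\varphi_s(r,x)$ extends to an odd solution of the heat equation. Hence $\varphi_{t-u-\rho}(r,X_\rho)$ is a bounded martingale for $\rho\le t-u$. Optional stopping gives
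$$Q^\nu(t,x)=E_x[Q^\nu(t-\tau,X_\tau);\tau<\infty]+E_x\,\nu\{(u,r):t-\tau<u\le t,\ r\le X_{t-u}\}.\tag{5.6}$$

**Lemma 5.5.** *We have*
$$\|Q_n-\mathcal V[\kappa_n,h_n]\|\prec n^{-2/3},\qquad \sup_t|\mathcal E[\kappa_n,h_n](t)-(t-1)|\prec n^{-8/15}.$$

*Proof.* We have $Q_n=Q^{\nu_n}$, where $\nu_n=n^{-1}\sum_{k\le\bar k}\delta_{T_k}\otimes\mathrm{Law}|M_k+\varepsilon Z|$. Moreover,
$$Q_n-(\kappa_n^\circ-h_n^\circ)=\gamma_n-\kappa_n^\circ-F_n\ge0.\tag{5.7}$$
So (5.6) gives $Q_n\ge\mathcal V[\kappa_n^\circ,h_n^\circ]$.

For the converse, fix the realization of the particles. Let $\tau$ be the first of the times $t-T_k\ge0$ at which $X\ge M_k-\ell/2$, and put $\tau=\infty$ if there is none. The last term of (5.6) is then at most $P(|Z|>\log n)$. At the point $(t-\tau,X_\tau)$, the quantity (5.7) is $\prec n^{-2/3}$ by Lemma 5.4. Thus $Q_n-\mathcal V[\kappa_n^\circ,h_n^\circ]\prec n^{-2/3}$. The first claim now follows from Lemma 5.3 and $|\kappa_n-\kappa_n^\circ|\le1/n$.

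For $T_k\le t<T_{k+1}$, equation (5.2) gives the exact identity
$$\sum_{i\le k}(M_i^2+t-T_i)=n(t-1)+d_k(T_{k+1}-t).$$
Consequently,
$$\int_0^\infty2x(\kappa_n^\circ-Q_n)\,dx=\frac1n\sum_{i\le k}(M_i^2+\varepsilon^2+t-T_i)=t-1+O(n^{-2/3}).$$
Both $\kappa_n^\circ-Q_n$ and $\kappa_n-\mathcal V[\kappa_n,h_n]$ are $\prec(1+x)^{-10}$, by (5.7), (5.1) and Lemmas 5.2–5.3. It remains to note that
$$\int_0^\infty2x\min\{n^{-2/3},(1+x)^{-10}\}\,dx=O(n^{-8/15}).\qquad∎$$

### 5.3. Proof of Theorem 2.1

**Stability.** Call $(\kappa,h)$ *admissible* on an interval $[1,\bar t\,]$ if:

- $\kappa$ is continuous and nondecreasing, with $\kappa(1)=0$ and $\kappa\le\bar a$;
- $h\in\mathbb B$, $\|h\|_*\le C_0$, and $h(t,x)>\bar a$ for $x\le x_0$.

Fix $C_0$ and $x_0>0$ so that all $h$ in a neighborhood of $\gamma\Psi$ qualify.

For such a pair, $\mathcal V$ is the value of a finite horizon problem with the bounded, uniformly continuous reward $(\kappa-h)^+$. We use the standard facts about such problems (Peskir and Shiryaev, 2006, Chapter I). The value is continuous. The first entrance time $\tau$ into $\{\mathcal V=\kappa-h\}$ is optimal, with $\tau=\infty$ if there is no entrance. The value is a martingale up to $\tau$, and it solves the heat equation off this set.

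Introduce the functional
$$J(\tau;f,g)=f(t)-E_x[f(t-\tau)-g(t-\tau,X_\tau);\tau<\infty],$$
which is linear in $(f,g)$. Then $\kappa(t)-\mathcal V(t,x)=\min_\tau J(\tau;\kappa,h)$. The optimal $\tau$ has three properties.

(a) For any other admissible pair $(\tilde\kappa,\tilde h)$,
$$J(\tau;\kappa-\tilde\kappa,h-\tilde h)\le\min J(\cdot\,;\kappa,h)-\min J(\cdot\,;\tilde\kappa,\tilde h).$$

(b) We have $0\le J(\tau;\kappa,0)\le C(1+x)^{-10}$. This follows by comparing with immediate stopping and using (5.1).

(c) If $f(t)=\max_{[1,t]}f\ge0$, then $J(\tau;f,0)\ge f(t)P_x(\tau=\infty)$. The reward is negative for $x\le x_0$, so $P_x(\tau=\infty)\ge1-x/x_0$. Hence
$$\int_0^\infty2xJ(\tau;f,0)\,dx\ge c_0f(t),\qquad c_0=x_0^2/3.$$

Apply (a) and (c) at a maximum point of $\kappa-\tilde\kappa$, and then exchange the two pairs. With (5.1), this gives
$$\|\kappa-\tilde\kappa\|\le C\big\{\|h-\tilde h\|_*+\|\mathcal E[\kappa,h]-\mathcal E[\tilde\kappa,\tilde h]\|\big\}.\tag{5.8}$$
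In particular, a solution of (2.1) is unique.

**Existence.** For each large $n$, choose an outcome satisfying the estimates of §§5.1–5.2. The functions $\kappa_n$ are uniformly Lipschitz, and the measures $\nu_n$ have bounded fourth moments. Pass to a subsequence along which $T_{\bar k}$, $\kappa_n$ and $\nu_n$ converge, the last two to $\kappa$ and $\nu$.

Since $h_n\to\gamma\Psi$, Lemma 5.5 and dominated convergence show that $\kappa$ solves (2.1) up to the time at which it reaches $\bar a$. Letting $\bar a\uparrow\gamma\wedge1$ and using uniqueness gives $\kappa_\gamma$.

The construction also gives the following facts. The measure $\nu$ has time marginal $d\kappa$, and $Q=Q^\nu$. The function $F=\lim F_n$ is nondecreasing in $x$. By Lemma 5.1, $\kappa$ is Lipschitz and
$$\kappa(t)-\kappa(s)\ge c(t-s)^2\qquad(s<t).\tag{5.9}$$

Now fix $\bar t<t^*$ and $\bar a>\kappa_\gamma(\bar t)$. By (5.8), for $\tilde\gamma$ near $\gamma$ the function $\kappa_{\tilde\gamma}$ cannot reach $\bar a$ before $\bar t$, and it is within $C|\tilde\gamma-\gamma|$ of $\kappa_\gamma$ on $[1,\bar t\,]$. Likewise $T_{\bar k}>\bar t$ w.o.p., and
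$$\kappa_n\to\kappa_\gamma,\qquad F_n\to F\qquad\text{uniformly for }t\le\bar t,\text{ in probability}.\tag{5.10}$$

**The boundary.** Put $G=Q-\kappa+\gamma\Psi=\gamma-\kappa-F$. This function is jointly continuous in $(\gamma,t,x)$ and nonincreasing in $x$. It satisfies
$$0\le G\le\gamma\Psi,\qquad G(1,x)>0,\qquad G(t,x)>0\ \text{ for }x\le x_0.$$
Hence $b(t)=\inf\{x:G(t,x)=0\}$ is jointly lower semicontinuous, and $b(1+)=\infty$. The optimal time is the time $\tau_{t,x}$ of §2.

The next step is a probabilistic form of the usual nondegeneracy estimate for obstacle problems. Let $1\le s<t$ and $0<l<x$. Let $\tau$ be the minimum of $\tau_{t,x}$, $t-s$, and the hitting time of $x-l$. Both $Q$ and $\Psi$ are martingales along the path up to $\tau$, so by (5.9),
$$G(t,x)\le E_xG(t-\tau,X_\tau)-cE_x\tau^2 .$$
We have $P_x(X_\tau=x-l)\le Cl^{-4}E_x\tau^2$ by the Burkholder–Davis–Gundy inequality, and $P_x(\tau=t-s)\le(t-s)^{-2}E_x\tau^2$. Therefore
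$$Cl^{-4}\sup_{u\in[s,t]}G(u,x-l)+(t-s)^{-2}G(s,x-l)\le c\quad\Longrightarrow\quad G(t,x)=0.\tag{5.11}$$
Taking $s=l=1$ and $x$ large shows that $b(t)<\infty$ for $t>1$.

To prove upper semicontinuity, suppose that $(\gamma_i,t_i)\to(\gamma,t)$ with $t>1$, and that
$$b_{\gamma_i}(t_i)>x_1>x_2>b_\gamma(t).$$
Apply (5.11) with $x=x_1$ and $l=x_1-x_2$. By uniform continuity of $G$, there is a fixed $\theta>0$ such that $G_{\gamma_i}(s,x_2)=0$ for some $s\in[t_i-\theta,t_i)$ would force $G_{\gamma_i}(t_i,x_1)=0$. This is excluded, so $Q_{\gamma_i}$ solves the heat equation on $(t_i-\theta,t_i)\times(0,x_2)$.

The limit $Q_\gamma$ then solves it on $(t-\theta,t)\times(0,x_2)$, and is continuous up to time $t$. Thus $G(t,\cdot)$ is real analytic on $(0,x_2)$. It vanishes on $(b(t),x_2)$ and is positive near $0$, a contradiction. Hence $b$ is jointly continuous.

**The equations (2.2).** Since $Q=Q^\nu$, in the sense of distributions
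$$(\partial_t-\tfrac12\partial_x^2)Q=\nu(dt,[0,x])\,dx .$$
The left side vanishes on $\{x<b(t)\}$. On $\{x>b(t)\}$ we have $Q=\kappa-\gamma\Psi$, so it equals $d\kappa(t)\,dx$ there. Therefore $\nu$ is carried by the graph of $b$. Equation (2.1) now reads
$$\int_1^t\{b(u)^2+t-u\}\,d\kappa(u)=t-1,$$
and differentiating gives $b^2\kappa'=1-\kappa$. ∎

### 5.4. Proof of Theorem 2.2

Fix $\bar a>\kappa_\gamma(\bar t)$ and write $\kappa=\kappa_\gamma$.

**Lemma 5.6.** *$Y_n\Rightarrow Y$ in $\mathbb B$, on $1\le t\le\bar t$.*

*Proof.* By Lemma 5.2, it suffices to identify the finite-dimensional limits. The variables $Y_n(t,x)$ and $Y_n(t',x')$ are terminal values of continuous martingales with bracket
$$\int_0^{t\wedge t'}\frac1n\sum_{j:\,\sigma_j>s}\varphi'_{t+\varepsilon^2-s}(B_j(s),x)\,\varphi'_{t'+\varepsilon^2-s}(B_j(s),x')\,ds .$$
The summand is even in $B_j(s)$. The measure $n^{-1}\sum_{\sigma_j>s}\delta_{|B_j(s)|}$ converges weakly to $\mu_s$ in probability. For $s<1$ this is the law of large numbers, and for $s\ge1$ it follows from (5.10) and Lemma 5.1.

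The last interval of length $\eta$ contributes $O(\sqrt\eta)$ in $L^1$, because $E\varphi'_u(B_j(s),x)^2\le Cu^{-1/2}$ for $s\ge1/2$. So the bracket converges in probability to (2.3), and the martingale CLT applies. ∎

**Lemma 5.7.** *Let admissible pairs $(\tilde\kappa_i,\tilde h_i)$ converge to $(\kappa,\gamma\Psi)$ in the norms $\|\cdot\|$ and $\|\cdot\|_*$, and let $t_i\to t$. For almost every $x$, their optimal times $\tau_i$ at $(t_i,x)$ converge in $P_x$-probability to $\tau_{t,x}$, in $[0,\infty]$.*

*Proof.* The functions $\mathcal V[\tilde\kappa_i,\tilde h_i]-\tilde\kappa_i+\tilde h_i$ converge uniformly to $G$. On any compact part of the path before $\tau_{t,x}$, the function $G$ is bounded away from zero. If $\tau_{t,x}=\infty$, this holds on the whole path, since $G(1,\cdot)>0$. Hence $\liminf\tau_i\ge\tau_{t,x}$ almost surely.

Conversely, $\tau_i$ is $o(1)$-optimal for the limiting pair at $(t_i,x)$. By (5.6),
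$$E_x\int_0^{\tau_i\wedge(t_i-1)}\kappa'(t_i-\rho)\,\mathbf 1\{X_\rho\ge b(t_i-\rho)\}\,d\rho\to0 .$$
Let $\tau^+_{t,x}$ be the first time at which $X_\rho>b(t-\rho)$. The functions $b$ and $\kappa'$ are continuous and $\kappa'>0$. It follows that $P_x(\tau_i>\tau_{t,x}^++\eta)\to0$ for every $\eta>0$.

Drive the processes from all starting points by the same Brownian motion. Then $\tau_{t,x}$ is nonincreasing in $x$, and
$$\tau_{t,x}\le\tau^+_{t,x}\le\tau_{t,x-\eta}.$$
Hence $\tau^+_{t,x}=\tau_{t,x}$ almost surely at every continuity point of the monotone function $x\mapsto Ee^{-\tau_{t,x}}$. ∎

**The linear equation.** Let $\mathcal C$ be the space of continuous functions on $[1,\bar t\,]$ vanishing at $1$. Let $\mathcal C_0$ be the dense subspace of those vanishing near $1$. Put
$$\mathcal Lf=b^2(f-\mathcal Kf)=\int_0^\infty2xJ(\tau_{t,x};f,0)\,dx,\qquad \mathcal Sg=\sum_{i\ge0}\mathcal K^i(b^{-2}g).$$
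By Lemma 5.7 and (5.1), $\mathcal R$ is a bounded map from $\mathbb B$ to $\mathcal C$, and $\mathcal K$ preserves $\mathcal C_0$.

By (c), $b^{-2}\le(1-\mathcal K1)/c_0$. A telescoping sum therefore shows that the series $\mathcal Sg$ converges absolutely, with
$$\|\mathcal Sg\|\le\|g\|/c_0 .$$
On continuous functions vanishing on $[1,1+\eta]$, the operator $\mathcal K$ is a strict contraction, because $b$ is bounded on $[1+\eta,\bar t\,]$. So $\mathcal S$ and $\mathcal L$ are mutually inverse on $\mathcal C_0$, and by density $\mathcal S$ maps $\mathcal C$ into $\mathcal C$. Thus $\Gamma=\mathcal S\mathcal RY$ is a continuous centered Gaussian process.

For $t>1$, the measure $\lambda_t$ dominates $b(t)^{-2}\delta_t(du)\,2x\mathbf 1\{x>b(t)\}\,dx$. Also $\varphi_s'(r,x)<0$ for $r,x>0$. Hence the variance (2.5) is positive.

We also need one approximation. Let $\psi$ range over the Lipschitz functions vanishing near $0$. Then the functions $\mathcal L(\psi\circ\kappa)$ are dense in $\mathcal C$. To see this, take $g\in\mathcal C_0$ vanishing on $[1,1+\eta]$. Since $\kappa$ is strictly increasing, $\mathcal Sg$ is a uniform limit of functions $\psi\circ\kappa$ vanishing on the same interval. On such functions $\mathcal L$ is bounded.

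**Linearization.** We use an envelope argument of the type introduced by Danskin (1967). By Lemmas 5.5 and 5.6 and Skorokhod's representation, it suffices to consider deterministic admissible pairs $(\kappa_n,h_n)$ such that
$$h_n=\gamma_n\Psi-n^{-1/2}Y_n,\qquad Y_n\to Y\ \text{in }\mathbb B,\qquad \sqrt n\,\sup_t|\mathcal E[\kappa_n,h_n](t)-(t-1)|\to0 .$$
Both $\kappa_n$ and $\kappa_{\gamma_n}$ tend to $\kappa$, by (5.8). Take $\psi$ as above, and put
$$R_\psi=\|\mathcal L(\psi\circ\kappa)-\mathcal RY\|,\qquad f_n=\sqrt n(\kappa_n-\kappa_{\gamma_n})-\psi\circ\kappa_n .$$
Let $t_n$ maximize $f_n$. Since $f_n(1)=0$, we have $f_n(t_n)\ge0$. Let $\tau_n$ be optimal for $(\kappa_n,h_n)$ at $(t_n,x)$. Apply (a), with $(\kappa_{\gamma_n},\gamma_n\Psi)$ as the second pair, and then (c). This gives
$$c_0f_n(t_n)\le o(1)-\int_0^\infty2x\,J(\tau_n;\psi\circ\kappa_n,-Y_n)\,dx .\tag{5.12}$$

Because $\psi$ is Lipschitz and $\psi(0)=0$,
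$$|J(\tau_n;\psi\circ\kappa_n,0)|\le\mathrm{Lip}(\psi)\,J(\tau_n;\kappa_n,0).$$
By (b) and (5.1), the integrand in (5.12) is therefore dominated by a multiple of $x(1+x)^{-10}$. Along any subsequence with $t_n\to t$, Lemma 5.7 shows that the integral tends to $\mathcal L(\psi\circ\kappa)(t)-\mathcal RY(t)$. Hence $\limsup f_n(t_n)\le R_\psi/c_0$.

The same argument applies to $\sqrt n(\kappa_{\gamma_n}-\kappa_n)+\psi\circ\kappa_{\gamma_n}$, using the times optimal for $(\kappa_{\gamma_n},\gamma_n\Psi)$. Together the two bounds give
$$\limsup_n\|\sqrt n(\kappa_n-\kappa_{\gamma_n})-\psi\circ\kappa\|\le R_\psi/c_0 .$$
Finally,
$$\|\psi\circ\kappa-\Gamma\|=\|\mathcal S(\mathcal L(\psi\circ\kappa)-\mathcal RY)\|\le R_\psi/c_0,$$
and $R_\psi$ can be made arbitrarily small. Thus $\sqrt n(\kappa_n-\kappa_{\gamma_n})\to\Gamma$ uniformly. ∎
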